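\documentclass[a4paper,fleqn,11pt]{amsart}

\usepackage{mathrsfs}
\usepackage{cite}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Thom maps without strict Thom stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strict Thom condition $w_f$ for maps whose target has dimension at least two. By a theorem of Henry, Merle and Sabbah, any complex analytic function can be stratified so that this condition holds. We show that this theorem does not extend to Thom maps: there is a polynomial Thom map germ from $\C^5$ to $\C^2$ for which no stratification satisfies $w_f$. We also prove that every complex analytic Thom stratification satisfies a H\"older form of $w_f$, which turns into $w_f$ after a finite base change, and that the H\"older exponent may be arbitrarily small.
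\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to\C^p$ be a holomorphic map on an analytic set $X\subseteq\C^n$, and suppose that $X$ is divided into strata on each of which $f$ has constant rank. At a point $a$ of a stratum $A$, write
\begin{equation*}
K_a:=\ker d(f_{\mid A})_a\subseteq\C^n
\end{equation*}
for the tangent space to the fibre of $f_{\mid A}$. A basic problem in stratification theory is to choose the strata so that $K_a$ remains under control when $a$ approaches a point $b$ of a smaller stratum. Thom's condition $a_f$ asks that the angle $\delta(K_b,K_a)$ between the two spaces tend to zero. A map which has a Whitney stratification with this property is called a \emph{Thom map}, or a morphism \emph{without blowing-up}. The \emph{strict} Thom condition $w_f$ asks for the linear estimate
\begin{equation*}
\delta(K_b,K_a)\leq C\,\Vert a-b\Vert .
\end{equation*}
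It is the relative form of Verdier's condition $(w)$ (cf.~\cite{V}), and it is the condition which is tied to the multiplicities of the relative polar varieties (cf.~\cite{HMS}).

For \emph{functions} (i.e., $p=1$) both conditions can always be achieved. For $a_f$ this is due to Hironaka \cite{H}, and for $w_f$ to Henry, Merle and Sabbah \cite{HMS}. Parusi\'nski \cite{P} and Brian\c{c}on, Maisonobe and Merle \cite{BMM} later proved that any Whitney stratification for which $f^{-1}(0)$ is a union of strata satisfies $w_f$ along $f^{-1}(0)$. For $p\geq 2$ there is a well-known obstruction, since a map need not be a Thom map, although a proper one becomes so after modifications of the target (cf.~Sabbah \cite{S}). The question is whether this is the only obstruction: \emph{does every Thom map have a stratification which satisfies $w_f$?} To our knowledge, it has remained open since \cite{HMS}.

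We show that the answer is negative, even when the source is smooth and the map is a family of isolated complete intersection singularities with constant discriminant. The simplest of our examples is the map $(x,g)\colon\C^5\to\C^2$ of the variables $(t,x,y,z,w)$ given by
\begin{equation*}
g=\int_0^y(x-\eta^2)^4\,d\eta+\omega^4+t\,\omega^2w^3+w^6+z^{30},
\quad\mbox{where}\quad \omega:=x-y^2+zw.
\end{equation*}
Near a general point of the $t$-axis it is a Thom map. Nevertheless, there are points, at an arbitrarily small distance $r$ from that point, where the fibre makes an angle of order $\sqrt r$ with the axis. As this happens all along the axis, no choice of strata can repair it. The same construction gives angles of order $r^{1/N}$ for any $N\geq 2$, and it works for maps $\C^n\to\C^p$ whenever $p\geq 2$ and $n\geq p+3$.

We also determine what remains true. Any complex analytic Thom stratification satisfies a H\"older version of $w_f$ in which the loss is measured in the target only, and the linear estimate is therefore restored by a finite base change. Our examples show that the H\"older exponent has no positive lower bound, even for maps $\C^5\to\C^2$.

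Section \ref{sect-def} contains the definitions, the classical theorems that we use, and a test for the non-existence of strict stratifications. In Section \ref{sect-main}, after two preparatory results (Propositions \ref{prop-criterion} and \ref{prop-critical}), we state Theorems \ref{mt} and \ref{mt-holder}. They are proved in Section \ref{sect-proof}. Section \ref{sect-ex} deals with maps whose fibres are curves, and gives a singular and a real example in dimension three.

\section{Thom condition and strict Thom condition}\label{sect-def}

Throughout, $X$ is a closed analytic subset of an open set of $\C^n$, and $f\colon X\to V$ is the restriction of a holomorphic map with values in an open set $V\subseteq\C^p$. The definitions below, as well as Lemma \ref{lemma-test}, also apply to real analytic maps.

\subsection{Thom maps}

\begin{notation}
For linear subspaces $E,E'$ of $\C^n=\R^{2n}$, we put
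\begin{equation*}
\delta(E,E'):=\sup\{\dist(v,E')\mid v\in E,\ \Vert v\Vert\leq 1\}.
\end{equation*}
For non-negative functions $\varphi$ and $\psi$, we write $\varphi\lesssim\psi$ if $\varphi\leq C\psi$ for some constant $C$, and $\varphi\asymp\psi$ if $\varphi\lesssim\psi\lesssim\varphi$. Partial derivatives are denoted by subscripts. The first coordinate is called $t$, and $\partial_t$ is the corresponding unit vector.
\end{notation}

An \emph{$f$-partition} is a locally finite partition of $X$ into real $C^\infty$ submanifolds (the strata), each of pure dimension, on each of which $f$ has constant rank. For a point $a$ of a stratum $A$, we set $K_a:=\ker d(f_{\mid A})_a$.

\begin{definition}[cf.~\cite{GWPL}]
An $f$-partition satisfies \emph{Thom's condition $a_f$} if for any strata $A$, $B$ and any $b\in B\cap\bar A$, we have $\delta(K_b,K_a)\to 0$ as $a\in A$ tends to $b$. A \emph{Thom stratification} of $f$ is a pair $(\mathscr S,\mathscr T)$ of Whitney $(b)$-regular stratifications of $X$ and $V$ such that:
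\begin{enumerate}
\item[(i)]
$f$ maps each stratum of $\mathscr S$ submersively into a stratum of $\mathscr T$;
\item[(ii)]
$\mathscr S$ satisfies $a_f$.
\end{enumerate}
If such a pair exists, then $f$ is called a \emph{Thom map}.
\end{definition}

In the complex case, the strata of a Thom stratification are always complex manifolds (not necessarily connected) whose closures and frontiers are complex analytic.

\begin{example}\label{ex-basic}
Let $g(t,x,\mathbf u)$ be a holomorphic function on $\C\times\C\times\C^m$, and let $F:=(x,g)$. Then $F$ is a submersion exactly where $(g_t,g_{\mathbf u})\not=0$, and at such a point
\begin{equation}\label{eq-angle}
\dist(\partial_t,\ker dF)=\frac{\vert g_t\vert}{(\vert g_t\vert^2+\Vert g_{\mathbf u}\Vert^2)^{1/2}}.
\end{equation}
For $g=u^2-tx^2$, this quantity is equal to $1$ whenever $u=0$ and $x\not=0$. This is the standard example of a flat map which is not a Thom map (cf.~\cite{S}).
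\end{example}

\subsection{The strict condition and its H\"older versions}

\begin{definition}
Let $0<\beta\leq 1$. An $f$-partition satisfies the condition $w_f^\beta$ if for any strata $A$, $B$ and any $b_0\in B\cap\bar A$, we have
\begin{equation*}
\delta(K_b,K_a)\lesssim\Vert a-b\Vert^\beta
\end{equation*}
for $a\in A$ and $b\in B$ near $b_0$. The \emph{strict Thom condition} $w_f$ is the condition $w_f^1$.
\end{definition}

For $A=B$ the inequality is automatic, because $K_a$ depends smoothly on $a$ within a stratum. We shall use the following three classical results.

\begin{theorem}\label{thm-classical}
\begin{enumerate}
\item
\emph{(Whitney \cite[\S 19]{W})}
Let $Z'\subseteq Z$ be complex analytic sets of pure dimensions, with $\dim Z'<\dim Z$. Outside a nowhere dense analytic subset of $Z'$, the regular part of $Z$ is Whitney $(b)$-regular over $Z'$.
\item
\emph{(Hironaka \cite[\S 5]{H})}
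Let $h$ be a non-constant holomorphic function on a connected manifold, and let $M\subseteq h^{-1}(0)$ be a closed complex submanifold. For all $b$ in a dense subset of $M$, every limit of hyperplanes $\ker dh_a$, as $a\to b$ with $dh_a\not=0$, contains $T_bM$.
\item
\emph{(Teissier \cite[Chap.~V, Th\'eor\`eme 1.2]{T2})}
For strata $A$, $B$ of a complex analytic Whitney stratification and $b_0\in B\cap\bar A$, we have $\delta(T_bB,T_aA)\lesssim\Vert a-b\Vert$ for $a\in A$ and $b\in B$ near $b_0$.
\end{enumerate}
\end{theorem}

\subsection{A test for non-existence}

The next lemma allows us to rule out all $f$-partitions at once.

\begin{lemma}\label{lemma-test}
Let $Y\subseteq X$ be a non-empty open subset of the $t$-axis on which $f$ is constant, and let $X^\circ$ be an open subset of $X$ which is a manifold and on which $f$ is a submersion. Let $0<\beta\leq 1$. Suppose that for all but finitely many $b\in Y$,
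\begin{equation}\label{eq-test}
\limsup_{a\to b,\ a\in X^\circ}
\frac{\dist(\partial_t,\ker d(f_{\mid X^\circ})_a)}{\Vert a-b\Vert^\beta}=\infty .
\end{equation}
Then no $f$-partition satisfies $w_f^\beta$.
\end{lemma}

\begin{proof}
An $f$-partition has countably many strata. Hence some stratum $B$ contains uncountably many points of $Y$, and we may pick an accumulation point $b\in B\cap Y$ of $B\cap Y$ at which (\ref{eq-test}) holds. A limit of secant directions gives a vector $\lambda\partial_t\in T_bB$ with $\vert\lambda\vert=1$. As $f$ is constant on $Y$, this vector lies in $K_b$.

The strata of dimension smaller than $\dim X^\circ$ meet $X^\circ$ in a set of measure zero. The other strata meet $X^\circ$ in open subsets, whose union is therefore dense. The quotient in (\ref{eq-test}) is continuous on $X^\circ\setminus\{b\}$, so it tends to infinity along a sequence $a_j\to b$ taken in this union. By local finiteness, we may assume that all the $a_j$ lie in one stratum $A$. Then $K_{a_j}=\ker d(f_{\mid X^\circ})_{a_j}$, and this space is stable under multiplication by $\lambda$. It follows that $\delta(K_b,K_{a_j})\geq\dist(\partial_t,K_{a_j})$. Thus the pair $(A,B)$ violates $w_f^\beta$ at $b$.
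\end{proof}

\section{Families with constant discriminant and main theorems}\label{sect-main}

Our examples are of the form $F=(x,g)$, as in Example \ref{ex-basic}. In \S\ref{sub-criterion}, we show that such a map is a Thom map near a general point of the $t$-axis provided that its critical points and critical values do not move with $t$. In \S\ref{sub-critical}, we define the examples and check that they have this property. The theorems are stated in \S\ref{sub-statements}.

\subsection{A criterion for the Thom condition}\label{sub-criterion}

The following proposition is a version with one extra parameter of the theorem of L\^e and Saito \cite{LS} and Teissier \cite{T1} on $\mu$-constant families. The dimension count in its proof is the one behind Teissier's principle of specialization of integral dependence. Another criterion for maps to $\C^2$, in which the critical locus away from a coordinate axis of the target is a curve, is given in \cite{GLN}.

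\begin{proposition}\label{prop-criterion}
Let $D\subseteq\C$ be a disc, let $U_1$ be a neighbourhood of the origin in $\C\times\C^m$, $m\geq 2$, and let $g(t,x,\mathbf u)$ be a holomorphic function on $D\times U_1$ which vanishes on $Y:=D\times\{\mathbf 0\}$. Put $\Sigma:=\{g_{\mathbf u}=0\}$, and assume that:
\begin{enumerate}
\item
$\Sigma=D\times\Gamma$, where $\Gamma\subseteq U_1$ is a curve with $\Gamma\cap\{x=0\}=\{\mathbf 0\}$;
\item
$g_t$ vanishes on $\Sigma$.
\end{enumerate}
Then for any $t_0$ outside a discrete subset of $D$, the map $F:=(x,g)$ is a Thom map in a neighbourhood of $(t_0,\mathbf 0)$.
\end{proposition}

\begin{proof}
The critical set of $F$ is $\Sigma$, and $F_{\mid\Sigma}$ does not depend on $t$. After restricting $F$ to a smaller open neighbourhood $U$ of $Y$, we may assume that $\Sigma\setminus Y$ is smooth, with $(t,x)$ as local coordinates. We may also assume that $F$ maps $U$ into a neighbourhood $V$ of $0\in\C^2$, and $\Sigma$ into a closed curve $\Delta\subseteq V$ which is smooth outside $0$.

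We first prove that for every $b\in\Sigma$,
\begin{equation}\label{eq-af}
\vert g_t(a)\vert\,/\,\Vert g_{\mathbf u}(a)\Vert\to 0
\quad\mbox{as}\quad a\to b,\ a\notin\Sigma .
\end{equation}
Near a point of $\Sigma\setminus Y$, the surface $\Sigma$ is a graph $\mathbf u=\mathbf u(x)$, on which $g$ is equal to a holomorphic function $\gamma(x)$. The function
\begin{equation*}
h(t,x,\mathbf v):=g(t,x,\mathbf u(x)+\mathbf v)-\gamma(x)
\end{equation*}
vanishes on $\{\mathbf v=0\}$, and we have $h_t=g_t$ and $h_{\mathbf v}=g_{\mathbf u}$. By Theorem \ref{thm-classical}(2), at each point of a dense subset of $\{\mathbf v=0\}$ we have $\vert h_t\vert+\vert h_x\vert=o(\Vert dh\Vert)$, and hence $h_t=o(\Vert h_{\mathbf v}\Vert)$. So (\ref{eq-af}) holds for all $b$ in a dense subset $\Sigma^\circ$ of $\Sigma$.

Let $\tilde U\subseteq U\times\mathbb P^m$ be the blowing-up of the ideal $(g_t,g_{\mathbf u})$, that is, the closure of the graph of
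\begin{equation*}
[\xi_0:\xi_1:\cdots:\xi_m]=[g_t:g_{u_1}:\cdots:g_{u_m}]
\end{equation*}
over $U\setminus\Sigma$. It has pure dimension $m+2$, and its exceptional divisor $E$, which is the part lying over $\Sigma$, has pure dimension $m+1$. The assertion (\ref{eq-af}) means that $\xi_0$ vanishes on the fibre of $E$ over $b$.

Put $e:=[1:0:\cdots:0]$. The set $\tilde U\cap(U\times\{e\})$ is cut out by $m$ equations, so its dimension is at least $2$ at each of its points. It is contained in $\Sigma\times\{e\}$. If it were not empty, it would therefore contain a non-empty open subset of $\Sigma\times\{e\}$, which is impossible because $\Sigma^\circ$ is dense. Thus no fibre of $E\to\Sigma$ contains $e$, and all these fibres have dimension at most $m-1$. Consequently, $E\to\Sigma$ has generic rank $2$ on each irreducible component of $E$, and the inverse image of $\Sigma^\circ$ is dense in $E$. Hence $\xi_0$ vanishes on the whole of $E$, and (\ref{eq-af}) is proved.

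Now consider
\begin{align*}
& \mathscr T:=\{\{0\},\ \Delta\setminus\{0\},\ V\setminus\Delta\},\\
& \mathscr S:=\{Y,\ \Sigma\setminus Y\}\cup\{A_T\mid T\in\mathscr T\},
\quad\mbox{where}\quad A_T:=F^{-1}(T)\setminus\Sigma .
\end{align*}
The map $F$ sends $Y$ to $\{0\}$, and it is a submersion from $\Sigma\setminus Y$ to $\Delta\setminus\{0\}$ and from $A_T$ to $T$. We have $K_a=\ker dF_a$ for $a\notin\Sigma$, and this space varies continuously on $U\setminus\Sigma$. For $b\in\Sigma$, we have $K_b=\C\,\partial_t$. Therefore $\mathscr S$ satisfies $a_F$, by (\ref{eq-angle}) and (\ref{eq-af}).

It remains to examine Whitney regularity. The sets $F^{-1}(0)$ and $F^{-1}(\Delta)$ have pure dimensions $m$ and $m+1$. As $m\geq 2$, the closure of $A_T$ is $F^{-1}(\bar T)$, and the frontier condition holds. The stratification $\mathscr T$ is $(b)$-regular and $F$ is a submersion outside $\Sigma$, so the pairs $(A_T,A_{T'})$ are $(b)$-regular. By Theorem \ref{thm-classical}(1), regularity over $Y$ holds outside a discrete subset of $Y$, and regularity over $\Sigma\setminus Y$ holds outside an analytic subset of $\Sigma$ of dimension at most $1$. The irreducible components of the latter set other than $Y$ meet $Y$ in a discrete set. If $(t_0,\mathbf 0)$ avoids these two discrete sets, then $\mathscr S$ is a Whitney stratification near $(t_0,\mathbf 0)$.
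\end{proof}

\subsection{The maps $F_N$ and their critical sets}\label{sub-critical}

Fix an integer $N\geq 2$, and put
\begin{equation*}
d:=(2N+1)(2N+2)
\quad\mbox{and}\quad
Q(t,\omega,w):=\omega^{2N}+t\,\omega^Nw^{N+1}+w^{2N+2}.
\end{equation*}

\begin{definition}\label{def-FN}
We denote by $F_N\colon\C^5\to\C^2$ the polynomial map $(x,g)$ of the variables $(t,x,y,z,w)$, where
\begin{equation*}
g:=\int_0^y(x-\eta^2)^{2N}\,d\eta+Q(t,\omega,w)+z^d
\quad\mbox{and}\quad
\omega:=x-y^2+zw.
\end{equation*}
\end{definition}

Hereafter, $Q_\omega$ and $Q_w$ are the partial derivatives of $Q$ with respect to the independent variables $\omega$ and $w$, evaluated at $\omega=x-y^2+zw$. That is,
\begin{equation}\label{eq-dQ}
Q_\omega=N\omega^{N-1}(2\omega^N+t\,w^{N+1}),\qquad
Q_w=(N+1)w^N(t\,\omega^N+2w^{N+1}).
\end{equation}
With this notation,
\begin{equation}\label{eq-dg}
\left\{
\begin{aligned}
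& g_t=\omega^Nw^{N+1},\\
& g_y=(\omega-zw)^{2N}-2y\,Q_\omega,\\
& g_z=w\,Q_\omega+d\cdot z^{d-1},\\
& g_w=z\,Q_\omega+Q_w .
\end{aligned}
\right.
\end{equation}

\begin{proposition}\label{prop-critical}
Let $D$ be a bounded disc whose closure does not contain $\pm 2$. There is a neighbourhood $U_1$ of $\mathbf 0\in\C^4$ such that, in $D\times U_1$, the set $\{g_y=g_z=g_w=0\}$ is given by
\begin{equation*}
z=w=(x-y^2)(x-y^2-4Ny)=0.
\end{equation*}
In particular, $g$ satisfies the assumptions of Proposition \ref{prop-criterion}, with $\mathbf u=(y,z,w)$.
\end{proposition}

\begin{proof}
On $\{w=0\}$, the equation $g_z=0$ says that $z=0$. On $\{z=w=0\}$, we have $\omega=x-y^2$, $g_t=g_w=0$ and
\begin{equation*}
g_y=\omega^{2N-1}(\omega-4Ny).
\end{equation*}
So it is enough to show that the system $g_y=g_z=g_w=0$ has no solution with $t\in D$, $w\not=0$ and $(x,y,z,w)$ small.

Consider such a solution. All the constants implied below depend only on $N$ and $D$. Put
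\begin{equation*}
R:=\max\{\vert\omega\vert^N,\vert w\vert^{N+1}\}>0.
\end{equation*}
By (\ref{eq-dQ}), $\omega Q_\omega$ and $wQ_w$ are the quadratic forms $N\Omega(2\Omega+tW)$ and $(N+1)W(t\Omega+2W)$ in $\Omega:=\omega^N$ and $W:=w^{N+1}$. For $t^2\not=4$, their only common zero is $\Omega=W=0$. Therefore
\begin{equation*}
R^2\lesssim\vert\omega Q_\omega\vert+\vert wQ_w\vert
\quad\mbox{and}\quad
\vert wQ_w\vert\lesssim\vert w\vert^{N+1}R .
\end{equation*}
The equations $g_w=0$ and $g_z=0$ give $wQ_w=-zw\,Q_\omega=d\cdot z^d$. Hence
\begin{align}
& R^2\lesssim(\vert\omega\vert+\vert zw\vert)\,\vert Q_\omega\vert,\label{eq-lower}\\
& \vert zw\,Q_\omega\vert=d\,\vert z\vert^d\lesssim\vert w\vert^{N+1}R .\label{eq-upper}
\end{align}
We distinguish two cases.

Suppose first that $\vert zw\vert\leq 2\vert\omega\vert$. As $\vert\omega\vert\leq R^{1/N}$, the inequality (\ref{eq-lower}) gives $\vert Q_\omega\vert\gtrsim R^{2-1/N}$. Inserting this in (\ref{eq-upper}) and using $R\geq\vert w\vert^{N+1}$, we get
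\begin{equation*}
\vert z\vert\lesssim\vert w\vert^N R^{-(N-1)/N}
\leq\vert w\vert^{N-(N^2-1)/N}=\vert w\vert^{1/N}.
\end{equation*}
The equation $g_z=0$ then yields
\begin{equation*}
\vert w\vert^{(2N^2+2N-1)/N}\leq\vert w\vert\,R^{2-1/N}
\lesssim\vert wQ_\omega\vert=d\,\vert z\vert^{d-1}\lesssim\vert w\vert^{(d-1)/N}.
\end{equation*}
Since $d>2N^2+2N$, this is impossible for small $w\not=0$.

Suppose now that $\vert zw\vert>2\vert\omega\vert$. In particular, $z\not=0$. By (\ref{eq-lower}) and (\ref{eq-upper}),
\begin{equation*}
R^2\lesssim\vert z\vert^d\lesssim\vert w\vert^{N+1}R .
\end{equation*}
Thus $R\asymp\vert w\vert^{N+1}$ and $\vert z\vert^d\asymp\vert w\vert^{2N+2}$. By the choice of $d$, this means that $\vert w\vert\asymp\vert z\vert^{2N+1}$, so that $\vert zw\vert^{2N+1}\asymp\vert z\vert^d$. Moreover, $\vert\omega-zw\vert\geq\vert zw\vert/2$. Multiplying the equation $g_y=0$ by $zw$, we obtain
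\begin{equation*}
\vert z\vert^d\asymp\vert zw\vert^{2N+1}\lesssim\vert zw\vert\,\vert\omega-zw\vert^{2N}
=2\vert y\vert\,\vert zw\,Q_\omega\vert=2d\,\vert y\vert\,\vert z\vert^d .
\end{equation*}
This is impossible for small $y$.
\end{proof}

\subsection{The main theorems}\label{sub-statements}

We can now answer the question of the introduction.

\begin{theorem}\label{mt}
Let $N\geq 2$, and let $f=F_N\colon\C^5\to\C^2$ be the map of Definition \ref{def-FN}.
\begin{enumerate}
\item
For all but countably many $t_0\in\C$, $f$ is a Thom map in a neighbourhood of $(t_0,\mathbf 0)$.
\item
Let $U$ be any open set which meets the $t$-axis, and let $1/N<\beta\leq 1$. Then no $f$-partition of $U$ satisfies $w_f^\beta$. In particular, no stratification of $U$ satisfies the strict Thom condition.
\end{enumerate}
Polynomial maps $\C^n\to\C^p$ with these two properties exist for all $p\geq 2$ and $n\geq p+3$.
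\end{theorem}

Thus the existence theorem of Henry, Merle and Sabbah \cite{HMS} does not extend to Thom maps with a target of any dimension $p\geq 2$. Neither does the theorem of Parusi\'nski \cite{P} and Brian\c{c}on, Maisonobe and Merle \cite{BMM}. Observe that in (2) the strata are not required to be analytic, or to satisfy any Whitney condition.

The proof will show that, for the fibres of $F_N$ outside the critical set, $w_f$ fails along the $t$-axis at every point with $t\not=0,\pm 2$. On the other hand, any constructible function is constant on a dense open subset of this axis. So, for $p\geq 2$, the condition $w_f$ cannot be deduced from $a_f$ and the constancy of constructible invariants alone.

Our second theorem, whose proof is a short application of the \L ojasiewicz inequality, says that the loss of an exponent is the only thing that can go wrong.

\begin{theorem}\label{mt-holder}
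Let $(\mathscr S,\mathscr T)$ be a Thom stratification of a complex analytic map $f\colon X\to V$, and let $a_0\in X$. After replacing $X$ and $V$ by small neighbourhoods of $a_0$ and $f(a_0)$, the following assertions hold.
\begin{enumerate}
\item
There exists $0<\alpha\leq 1$ such that for any $A,B\in\mathscr S$ and any $b_0\in B\cap\bar A$,
\begin{equation}\label{eq-holder}
\qquad
\delta(K_b,K_a)\lesssim\Vert a-b\Vert+\dist(f(a),T)^\alpha
\end{equation}
for $a\in A$ and $b\in B$ near $b_0$, where $T\in\mathscr T$ is the stratum containing $f(B)$. In particular, $\mathscr S$ satisfies $w_f^\alpha$.
\item
There is a finite surjective holomorphic map $V'\to V$ such that the projection $f'\colon X\times_VV'\to V'$ has an $f'$-partition which satisfies $w_{f'}$.
\end{enumerate}
\end{theorem}

By Theorem \ref{mt}, for $f=F_N$ we must have $\alpha\leq 1/N$, whichever Thom stratification is chosen. Hence $\alpha$ cannot be bounded from below in terms of $n$ and $p$, and the base change in (2) cannot be omitted. We do not assert that the partition in (2) is Whitney regular.

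\section{Proofs of Theorems \ref{mt} and \ref{mt-holder}}\label{sect-proof}

\subsection{Failure of the strict condition}

Assertion (1) of Theorem \ref{mt} follows from Propositions \ref{prop-criterion} and \ref{prop-critical}, applied to countably many discs covering $\C\setminus\{\pm 2\}$.

To prove (2), fix $\tau\notin\{0,2,-2\}$ and choose $c\in\C$ with $c^N=-2/\tau$. We construct an arc $a(s)$ which ends at $b:=(\tau,\mathbf 0)$ and along which $g_y=g_w=0$. We begin by prescribing
\begin{equation*}
t=\tau,\qquad z=0,\qquad w=s^N,\qquad \omega=c\,s^{N+1}.
\end{equation*}
By (\ref{eq-dQ}), we then have
\begin{equation*}
Q_w=0
\quad\mbox{and}\quad
Q_\omega=\kappa\,s^{(N+1)(2N-1)},
\quad\mbox{where}\quad
\kappa:=Nc^{N-1}\,\frac{\tau^2-4}{\tau}\not=0 .
\end{equation*}
Next, we put
\begin{equation*}
y:=\frac{\omega^{2N}}{2Q_\omega}=\frac{c^{2N}}{2\kappa}\,s^{N+1}
\quad\mbox{and}\quad
x:=y^2+c\,s^{N+1}.
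\end{equation*}
The relation $\omega=x-y^2+zw$ is satisfied, so these formulas define a polynomial arc $a(s)=(t,x,y,z,w)$ with
\begin{equation*}
\Vert a(s)-b\Vert\asymp\vert s\vert^N
\quad\mbox{as}\quad s\to 0.
\end{equation*}
By (\ref{eq-dg}), along this arc,
\begin{equation*}
g_y=g_w=0,\qquad
g_z=\kappa\,s^{2N^2+2N-1},\qquad
g_t=c^Ns^{2N^2+2N}.
\end{equation*}
Therefore $F_N$ is a submersion at $a(s)$ for $s\not=0$, and (\ref{eq-angle}) gives
\begin{equation}\label{eq-failure}
\dist\bigl(\partial_t,\ker (dF_N)_{a(s)}\bigr)\asymp\vert s\vert
\asymp\Vert a(s)-b\Vert^{1/N}.
\end{equation}
The map $F_N$ vanishes on the $t$-axis. So Lemma \ref{lemma-test} applies for any $\beta>1/N$, with $X=U$ and with $X^\circ$ the set of regular points of $F_N$ in $U$. This proves (2).

Finally, for $p\geq 2$ and $n\geq p+3$, consider
\begin{equation*}
\C^5\times\C^{p-2}\times\C^{n-p-3}\to\C^2\times\C^{p-2},\qquad
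(a,a',a'')\mapsto(F_N(a),a').
\end{equation*}
The product stratifications form a Thom stratification of this map near $(t_0,\mathbf 0)$, and (\ref{eq-failure}) holds unchanged along the arc $(a(s),0,0)$. Lemma \ref{lemma-test} applies again, and Theorem \ref{mt} is proved.

\begin{remark}
The construction may be understood as follows. Give the weights $1$, $N$, $N+1$ to $z$, $w$, $\omega$. To stay on a level set of $Q$ when $t$ varies, at a point where $Q_w=0$, one has to move $\omega$ at a speed comparable to $\vert\omega\vert$. The variable $x$ is fixed on the fibres of $F_N$, and along our arc the effect of $y$ is cancelled by the integral term of $g$. Thus $z$ must move, at a speed of order $\vert\omega/w\vert$, which is much larger than the distance to the axis. A variable of least weight is also responsible for the failure of Whitney regularity in the example of Brian\c{c}on and Speder \cite{BS}, but there it occurs for a single value of $t$. Here the parameter $x$ makes it occur for almost every $t$, while the exponents $2N$ and $d$ are chosen so that no moving critical point appears.
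\end{remark}

\subsection{The H\"older estimate}\label{sub-holder}

We turn to Theorem \ref{mt-holder}(1). We first claim that if $A'$ and $B$ are strata which are mapped into the \emph{same} stratum $T$, and if $b_0\in B\cap\bar A'$, then
\begin{equation}\label{eq-same}
\delta(K_b,K_{a'})\lesssim\Vert a'-b\Vert
\end{equation}
for $a'\in A'$ and $b\in B$ near $b_0$. Indeed, let $v\in K_b$ be a unit vector. By Theorem \ref{thm-classical}(3), there is $v'\in T_{a'}A'$ with $\Vert v-v'\Vert\lesssim\Vert a'-b\Vert$. As $df_b(v)=0$, the vector $df_{a'}(v')\in T_{f(a')}T$ has norm $\lesssim\Vert a'-b\Vert$. Choose vectors $e_i\in T_{b_0}B$ whose images form a basis of $T_{f(b_0)}T$. By the same theorem, there are vectors $e_i(a')\in T_{a'}A'$ which tend to $e_i$ as $a'\to b_0$. Hence $df_{a'}\colon T_{a'}A'\to T_{f(a')}T$ has a right inverse whose norm is bounded near $b_0$. We can therefore correct $v'$ by a vector of norm $\lesssim\Vert a'-b\Vert$ to obtain an element of $K_{a'}$. This proves (\ref{eq-same}).

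After shrinking $X$ and $V$, we may assume that there are finitely many strata. We may also assume that there are holomorphic functions $\varphi_1,\ldots,\varphi_r$ on $V$ such that, for each $T\in\mathscr T$, a subfamily $\{\varphi_j\}_{j\in J_T}$ generates the ideal sheaf of $\bar T$. Put
\begin{equation*}
\theta_T(a):=\max_{j\in J_T}\vert\varphi_j(f(a))\vert .
\end{equation*}
Near a point of $T$, the set $\bar T$ coincides with the manifold $T$. Thus $\theta_T(a)\asymp\dist(f(a),T)$ for $a$ near any point of $f^{-1}(T)$.

Let $L$ be a small closed ball centred at $a_0$. For $A\in\mathscr S$, let $\Lambda_A$ be the part lying over $L$ of the closure of
\begin{equation*}
\{(a,\xi)\in A\times(\C^n)^*\mid\Vert\xi\Vert=1,\ \xi_{\mid K_a}=0\}.
\end{equation*}
The relative conormal space of $f_{\mid\bar A}$ is analytic (cf.~\cite{HMS,T2}), so $\Lambda_A$ is a compact semianalytic set. By the condition $a_f$,
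\begin{equation}\label{eq-conormal}
\xi'_{\mid K_{a'}}=0\quad\mbox{for every}\quad(a',\xi')\in\Lambda_A .
\end{equation}
Let $Z_{A,T}$ be the subset of $\Lambda_A$ where $\theta_T=0$. If it is not empty, then the \L ojasiewicz inequality (cf.~\cite[Theorem 6.4]{BM}) provides $0<\alpha\leq 1$ such that
\begin{equation}\label{eq-loj}
\dist((a,\xi),Z_{A,T})\lesssim\theta_T(a)^\alpha
\quad\mbox{on}\quad\Lambda_A .
\end{equation}
We take the same $\alpha$ for all pairs $(A,T)$, and we replace $X$ by its intersection with the interior of $L$.

Now let $A$, $B$, $T$ and $b_0$ be as in the statement, and take $a\in A$ and $b\in B$ near $b_0$. The number $\delta(K_b,K_a)$ is the supremum of $\vert\xi(v)\vert$ over the unit vectors $v\in K_b$ and the unit covectors $\xi$ which vanish on $K_a$. If there is no such covector, there is nothing to prove. Otherwise $Z_{A,T}$ contains a point over $b_0$, and by (\ref{eq-loj}) there is $(a',\xi')\in Z_{A,T}$ with
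\begin{equation*}
\Vert a-a'\Vert+\Vert\xi-\xi'\Vert\lesssim\theta_T(a)^\alpha .
\end{equation*}
If $a$ is close enough to $b_0$, then so is $a'$. Hence $f(a')\in T$, and $a'$ belongs to a stratum $A'$ with $f(A')\subseteq T$ and $b_0\in\bar A'$. By (\ref{eq-conormal}) and (\ref{eq-same}),
\begin{align*}
\vert\xi(v)\vert & \leq\Vert\xi-\xi'\Vert+\delta(K_b,K_{a'})\\
& \lesssim\Vert\xi-\xi'\Vert+\Vert a'-a\Vert+\Vert a-b\Vert
\lesssim\theta_T(a)^\alpha+\Vert a-b\Vert .
\end{align*}
This is (\ref{eq-holder}). The condition $w_f^\alpha$ follows, since $\dist(f(a),T)\leq\Vert f(a)-f(b)\Vert\lesssim\Vert a-b\Vert$.

\subsection{Finite base change}

We keep the notation of \S\ref{sub-holder}. Take an integer $M\geq 1/\alpha$, and put
\begin{equation*}
V':=\{(q,\sigma)\in V\times\C^r\mid\sigma_j^M=\varphi_j(q)\mbox{ for }1\leq j\leq r\}.
\end{equation*}
The projection $V'\to V$ is finite and surjective. Choose a complex analytic stratification of $V'$ such that each stratum $T'$ is mapped into a stratum of $\mathscr T$. Since $f$ maps each $A\in\mathscr S$ submersively into a stratum, the non-empty sets $A\times_VT'$ are manifolds which $f'$ maps submersively into $T'$. They form an $f'$-partition, and the tangent space to the fibre at a point $(a,f(a),\sigma)$ is $K_a\times\{0\}$.

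Consider two points $(a,f(a),\sigma)$ and $(b,f(b),\rho)$ of $X\times_VV'$, with $a\in A$ and $b\in B$ near $b_0\in B\cap\bar A$, and $f(B)\subseteq T$. For $j\in J_T$ we have $\rho_j=0$. Therefore
\begin{equation*}
\theta_T(a)^\alpha\leq\theta_T(a)^{1/M}=\max_{j\in J_T}\vert\sigma_j\vert
\leq\Vert\sigma-\rho\Vert .
\end{equation*}
By (\ref{eq-holder}), we get $\delta(K_b,K_a)\lesssim\Vert a-b\Vert+\Vert\sigma-\rho\Vert$, which is the condition $w_{f'}$. Theorem \ref{mt-holder} is proved.

\section{Maps whose fibres are curves}\label{sect-ex}

The fibres of $F_N$ have dimension three. In this section, we show that a holomorphic map on a manifold cannot be a counterexample if its general fibres are curves. We then give two examples which show that both hypotheses, smooth source and complex coefficients, are needed for this.

\subsection{Holomorphic maps on a manifold}

\begin{proposition}\label{prop-curves}
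Let $f$ be a holomorphic map on a connected open subset of $\C^n$, with generic rank at least $n-1$. Then every Thom stratification of $f$ satisfies $w_f$.
\end{proposition}

\begin{proof}
Take strata $A$, $B$ and a point $b_0\in B\cap\bar A$. We may assume that $K_{b_0}\not=0$. Let $X^\circ$ be the union of the open strata. Its complement is a nowhere dense analytic set. By $a_f$, the spaces $K_a$, $a\in X^\circ$, are lines, and they tend to $K_{b_0}$ as $a\to b_0$. Choose linear coordinates such that $K_{b_0}=\C\,\partial_t$. For $a\in X^\circ$ near $b_0$, let $\chi(a)$ be the vector of $K_a$ whose first coordinate is $1$. The vector field $\chi$ is holomorphic and bounded, so it extends holomorphically to a neighbourhood of $b_0$. By $a_f$ again, $K_a\subseteq\C\,\chi(a)$ for every $a$ in this neighbourhood, and $\dim K_a\geq\dim K_{b_0}=1$ for $a\in A\cup B$. Hence $K_a=\C\,\chi(a)$ on $A\cup B$ near $b_0$, and $w_f$ follows because $\chi$ is Lipschitz.
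\end{proof}

\begin{remark}
For generically submersive Thom map germs $\C^n\to\C^p$ with $p\geq 2$, a stratification satisfying $w_f$ thus always exists if $n\leq p+1$, and need not exist if $n\geq p+3$. We have not been able to decide the case $n=p+2$.
\end{remark}

\subsection{A singular threefold}

Let $X\subseteq\C^*\times\C^5$ be the image of the proper injective map
\begin{equation*}
\nu\colon\C^*\times\C^2\to\C^*\times\C^5,\qquad
(t,u,v)\mapsto(t,\ u+tv,\ u^2,\ v^2,\ u^3,\ v^3),
\end{equation*}
and let $f\colon X\to\C^2$ be the projection to the coordinates $(u^2,v^2)$. Denote by $Y$ the part $\{u=v=0\}$ of $X$, which is the punctured $t$-axis. As $t\not=0$, the map $\nu$ is an immersion outside $\{u=v=0\}$, so $X\setminus Y$ is a manifold. Stratify $X$ according to the vanishing of $u$ and $v$, and $\C^2$ according to the vanishing of the coordinates. Each stratum of $X$ is mapped submersively to a stratum of $\C^2$. Whitney regularity is clear on $X\setminus Y$, and by Theorem \ref{thm-classical}(1) it holds along $Y$ outside a discrete set. At every point $a=\nu(t,u,v)$,
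\begin{equation*}
K_a=\C\cdot(1,v,0,0,0,0).
\end{equation*}
This line depends continuously on $a\in X$. Hence $f$ is a Thom map near a general point of $Y$. However, for $a=\nu(\tau,-\tau v,v)$ and $b=(\tau,\mathbf 0)$, we have $\dist(\partial_t,K_a)\asymp\vert v\vert$ and $\Vert a-b\Vert\asymp\vert v\vert^2$. By Lemma \ref{lemma-test}, with $X^\circ=\{uv\not=0\}$, no $f$-partition of a neighbourhood of a point of $Y$ satisfies $w_f$.

\subsection{A real polynomial map}

Real subanalytic \emph{functions} have stratifications satisfying $w_f$, by a theorem of Kurdyka and Parusi\'nski \cite{KP}, which Loi \cite{L} extended to polynomially bounded o-minimal structures. Again, this does not carry over to Thom maps. Let $f:=(x,g)\colon\R^3\to\R^2$, where
\begin{equation*}
g(t,x,y):=t\,x^9+\int_0^y\bigl((\eta^3-x^4)^2+x^6\eta^2\bigr)\,d\eta .
\end{equation*}
The fibre $f^{-1}(0)$ is the $t$-axis $Y$. The derivative $g_y=(y^3-x^4)^2+x^6y^2$ vanishes only on $Y$. So $f$ is a submersion outside $Y$, where $\ker df$ is spanned by
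\begin{equation*}
\partial_t-(x^9/g_y)\,\partial_y .
\end{equation*}
Let $\vert x\vert\leq 1$. If $\vert y^3-x^4\vert\geq x^4/2$, then $g_y\geq x^8/4$. Otherwise $y^3\geq x^4/2$, and $g_y\geq 2^{-2/3}\vert x\vert^{26/3}$. In both cases,
\begin{equation*}
\vert x^9/g_y\vert\leq 4\,\vert x\vert^{1/3}.
\end{equation*}
Therefore $\{Y,\R^3\setminus Y\}$ and $\{\{0\},\R^2\setminus\{0\}\}$ form a Thom stratification of $f$. On the other hand, along the arc $(t,x,y)=(\tau,s^3,s^4)$ we have $x^9/g_y=s$, while the distance to $(\tau,0,0)$ is of order $\vert s\vert^3$. By Lemma \ref{lemma-test}, no $f$-partition of a neighbourhood of a point of $Y$ satisfies $w_f$.

\end{document}
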